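\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
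We prove small data global well-posedness and scattering for the three dimensional inhomogeneous kinetic wave equation in a space that is critical for both of its scalings. The solutions disperse at least as fast as the free flow and propagate moments of any size.

We also show that smallness cannot be removed: there is a non-negative, bounded, compactly supported datum whose solution blows up in finite time.

These results determine the optimal decay exponents. Data bounded by a small multiple of $\jb x^{-p}\jb v^{-q}$ generate uniformly bounded global solutions if and only if $p>1/2$ and $q>3/2$. If $p<1/2$ or $q<3/2$, arbitrarily small data can blow up.
\end{abstract}

\title[Scattering and blow-up for the kinetic wave equation]{Critical scattering and finite time blow-up for the Inhomogeneous Kinetic Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

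\section{Introduction}

\subsection{Background}
The subject of this paper is the Cauchy problem
\begin{equation}\label{KWE}
\partial_tf+v\cdot\nabla_xf=\cC[f],\qquad f(0)=f_0,\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
where, with $f_i=f(t,x,v_i)$ for $i=1,2,3$,
\begin{gather*}
\cC[f]=\int_{\R^9}\delta(\Sigma)\,\delta(\Omega)\,\big(f_1f_2f_3+ff_2f_3-ff_1f_2-ff_1f_3\big)\,dv_1dv_2dv_3,\\
\Sigma=v+v_1-v_2-v_3,\qquad \Omega=|v|^2+|v_1|^2-|v_2|^2-|v_3|^2 .
\end{gather*}
Wave turbulence theory associates this equation with the cubic Schr\"odinger equation. Its space homogeneous version was derived rigorously by Y.~Deng and Z.~Hani \cite{DH}.

For the homogeneous equation, P.~Germain, A.~Ionescu and M.-B.~Tran \cite{GIT} proved local well-posedness in almost critical spaces; see \cite{ALr,Zhu} for extensions. For homogeneous and isotropic solutions, M.~Escobedo and J.~Vel\'azquez \cite{EV} proved blow-up and condensation, and \cite{EM,LL} contain recent results on the global dynamics.

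The global theory of \eqref{KWE} concerns data near vacuum. I.~Ampatzoglou \cite{Am} treated data with Gaussian decay. With J.~K.~Miller, N.~Pavlovi\'c and M.~Taskovi\'c \cite{AMPT}, he then allowed
\begin{equation}\label{AMPTclass}
|f_0|\le\eps\jb x^{-p}\jb v^{-q},\qquad p>1,\quad q>3 .
\end{equation}
Our starting point is the theorem of I.~Ampatzoglou and T.~L\'eger \cite{AL}, whose hypothesis is invariant under translations in $x$. Write $\cS(t)g(x,v)=g(x-tv,v)$. They obtain global existence, scattering and positivity when
\begin{equation}\label{ALclass}
\|\jb v^Mf_0\|_{L^\infty_{xv}}+\|f_0\|_{L^1_{xv}}+\sup_t\jb t^{3/2}\Big(\|\jb v^\alpha\cS(t)f_0\|_{L^\infty_xL^2_v}+\|\jb v\cS(t)f_0\|_{L^2_xL^1_v}\Big)
\end{equation}
is small, where $M>8$ and $\frac52<\alpha<M-\frac32$. They also propagate $L^1_{xv}$ moments that are initially small.

\subsection{Results obtained}
For $V\in2^{\mathbb Z}$ let $g_V=g\one_{V\le|v|<2V}$, and set
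\[
\|g\|_B=\sum_VV^{1/2}\|g_V\|_{L^2_v},\qquad \|g\|_Y=\sum_VV^{1/2}\|g_V\|_{L^\infty_xL^2_v},\qquad \|g\|_X=\|\cS(t)g\|_{L^2_t(\R;Y)}.
\]
The space $B$ is a homogeneous version of the Agmon--H\"ormander space \cite{AH}. Equation \eqref{KWE} is invariant under the two-parameter scaling
\begin{equation}\label{scaling}
f\mapsto\lambda^{1/2}\nu^{3/2}f(\lambda t/\nu,\lambda x,\nu v),\qquad\lambda,\nu>0,
\end{equation}
and so is the norm of $X$ when $\nu$ is dyadic. Our first result is stated in full in Theorem \ref{thm:precise}.

\begin{theorem}\label{thm:global}
If $\|f_0\|_X$ is below an absolute constant, then \eqref{KWE} has a unique global solution, and
\[
\|f(t)\|_Y\le2\|\cS(t)f_0\|_Y\qquad\text{for all }t\in\R .
\]
The solution scatters as $t\to\pm\infty$, and is non-negative for $t\ge0$ if $f_0\ge0$. Every norm $\|\jb v^Nf\|_{L^r_{xv}}$ that is initially finite stays bounded.
\end{theorem}

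The second result shows that the smallness assumption is needed.

\begin{theorem}\label{thm:blowup}
There is a non-negative, bounded, compactly supported $f_0$ whose solution exists on $[0,1)$, is bounded and rapidly decreasing in $(x,v)$ on compact subintervals, and satisfies
\[
\lim_{t\to1}\|f(t)\|_{L^\infty_{xv}}=\infty,\qquad\int_0^1\|f(t)\|_Y^2\,dt=\infty .
\]
\end{theorem}

To our knowledge this is the first blow-up result for \eqref{KWE} with spatially localized data. For the inhomogeneous Landau and Boltzmann equations with very hard potentials, singularities were recently constructed in \cite{BCGJVY,JSWZZ}.

We can now identify the optimal exponents in both \eqref{AMPTclass} and \eqref{ALclass}.

\begin{theorem}\label{thm:sharp}
Let $\alpha,p,q\ge0$ and $0\le\beta\le\frac32$. Put $w=\jb x^{-p}\jb v^{-q}$ and
\[
\|f_0\|_{\alpha,\beta}=\sup_t\jb t^\beta\|\jb v^\alpha\cS(t)f_0\|_{L^\infty_xL^2_v}.
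\]
\begin{enumerate}
\item[(a)] If $\alpha,\beta>\frac12$, then Theorem \ref{thm:global} applies whenever $\|f_0\|_{\alpha,\beta}$ is small. If $\min(\alpha,\beta)<\frac12$, there are data with $\|f_0\|_{\alpha,\beta}$ arbitrarily small whose solutions blow up in finite time.
\item[(b)] If $p>\frac12$ and $q>\frac32$, then Theorem \ref{thm:global} applies whenever $|f_0|\le\eps w$ with $\eps\le\eps(p,q)$, and $|f(t)|\le2\eps\,\cS(t)w$ for all $t$. If $p<\frac12$ or $q<\frac32$, then for every $\eps>0$ some datum $0\le f_0\le\eps w$ leads to finite time blow-up.
\item[(c)] If $p\le\frac12$ or $q\le\frac32$, then for every $\eps>0$ the solutions with data $0\le f_0\le\eps w$ attain arbitrarily large $L^\infty_{xv}$ norms.
\end{enumerate}
The data in all the counterexamples are non-negative, bounded and compactly supported.
\end{theorem}

Thus three of the four norms in \eqref{ALclass} can be dropped. In the remaining one, any weight exponent and any decay rate above $\frac12$ suffice.

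We do not know whether the datum in Theorem \ref{thm:blowup} can be taken smooth, and we make no claim about condensation. We also leave open whether small data can blow up on the boundaries of the ranges in (a) and (b).

\subsection{Ideas of the proof}
In \cite{AL} the nonlinearity is first bounded in a mixed Lebesgue norm, and the dispersive estimate for $\cS(t)$ is applied afterwards. We instead move the free flow onto one of the three inputs of the collision operator (Proposition \ref{prop:main}). The four velocities in a collision form a rectangle, and we choose the input joined to $v$ by the shorter side. What makes this possible is a pointwise $L^2\times L^2\times L^2$ bound, a relative of the nonlinear Loomis--Whitney inequality \cite{BCW}. The collision frequency is controlled by the maximal Radon transform studied in \cite{OS}; Radon transforms were also used in \cite{GIT}. We then conclude with a majorant that is constant along characteristics, as in \cite{IS}.

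For the blow-up, consider a distribution of height $A$ on two perpendicular needles in velocity space, of length $\eta$ and radius $\rho\ll\eta$. It amplifies slow waves at the rate $A^2\eta\rho^3$, whereas the needles themselves evolve at a rate close to $A^2\rho^4$. One pair of needles can therefore raise a much smaller pair to a much greater height, and this can be repeated infinitely often. Cascades in which each generation drives the next appear in \cite{CKSTT} for the Schr\"odinger equation and in \cite{CM} for the forced Euler equation.

The difficulty is that all slow waves are amplified alike, including those created by earlier collisions, and non-negative data cannot cancel them. We use the space variable to discriminate. A bounded pattern in the datum concentrates the amplification near two segments in $\R^3_x$. Only waves that move along these segments benefit from it, and their velocities form the next pair of needles.

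The example for Theorem \ref{thm:sharp}(c) consists of thin tubes aimed at one point, a configuration used for the Boltzmann equation by X.~Chen and J.~Holmer \cite{CH}.

\subsection{The kinetic model}
Write $v_2=v+\xi$, $v_3=v+\zeta$ and $v_1=v+\xi+\zeta$. Then $\Omega=2\xi\cdot\zeta$, so $v,v_2,v_1,v_3$ are the consecutive vertices of a rectangle. The collision integral is taken against the measure
\[
\int\Phi\,d\mu=\int_{\R^3}\frac{d\xi}{2|\xi|}\int_{\xi^\perp}\Phi(\xi,\zeta)\,d\zeta ,
\]
and $dv\,d\mu$ is invariant under the relabelings of the vertices that preserve adjacency. Define
\begin{gather*}
\cG[g_1,g_2,g_3](v)=\int g_1(v_1)g_2(v_2)g_3(v_3)\,d\mu,\\
\cR_+[g,h](v)=\int g(v_2)h(v_3)\,d\mu,\qquad \cR_-[g,h](v)=\int g(v_2)h(v_1)\,d\mu .
\end{gather*}
With $\cG[f]=\cG[f,f,f]$ and $\cR[f]=\cR_+[f,f]-2\cR_-[f,f]$ we have
\[
\cC[f]=\cG[f]+f\,\cR[f].
\]
Hence $|\cC[f]|\le\cT[|f|,|f|,|f|]$, where
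\[
\cT[g_1,g_2,g_3]=\cG[g_1,g_2,g_3]+g_1\big(\cR_+[g_2,g_3]+2\cR_-[g_2,g_3]\big).
\]

\subsection{Organization of the paper}
Section \ref{sec:tri} contains the trilinear estimates. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, Theorem \ref{thm:blowup} in Section \ref{sec:blowup}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection{Notations}
The constants $c,C$ and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ are absolute unless we say otherwise. Suprema in $x$ are essential suprema. We identify $(x,v)$ with the \emph{line} $t\mapsto x+tv$, and write $f^\sharp(t,x,v)=f(t,x+tv,v)$. For functions of $v$ we set
\[
[g,h]=\sup_v\big(\cR_+[|g|,|h|]+\cR_-[|g|,|h|]+\cR_-[|h|,|g|]\big)(v).
\]

\section{Critical estimates for the collision operator}\label{sec:tri}

All functions in this section are non-negative.

\subsection{Preliminary results}

\begin{lemma}\label{lem:freq}
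We have $[g,h]\lesssim\|g\|_B\|h\|_B$. The same bound holds for the bracket of any translate of $g$ with any translate of $h$.
\end{lemma}

\begin{proof}
It suffices to prove $\cR_\pm[g,h](v)\lesssim(UU')^{1/2}\|g\|_{L^2}\|h\|_{L^2}$ when $g,h$ are supported in balls of radii $U,U'$. By Fatou's lemma we may take $h$ smooth. Let $H(\omega,s)$ be the integral of $h$ over the plane $\{u\cdot\omega=s\}$. Polar coordinates in $\xi$ give
\[
\cR_\pm[g,h](v)\le\int_{\Sp}\Big(\int_0^\infty g(v+r\omega)\,r\,dr\Big)\sup_sH(\omega,s)\,d\omega .
\]
A ray meets the support of $g$ in a set of length at most $2U$. By Cauchy--Schwarz, the first factor has $L^2(\Sp)$ norm at most $(2U)^{1/2}\|g\|_{L^2}$. Cauchy--Schwarz on each plane gives $\|H\|_{L^2}\lesssim U'\|h\|_{L^2}$. The Fourier transform of $H$ in $s$ is $\widehat h(\tau\omega)$, so $\|\partial_sH\|_{L^2}\simeq\|h\|_{L^2}$. Therefore
\[
\big\|\sup_sH\big\|_{L^2(\Sp)}^2\le2\|H\|_{L^2}\|\partial_sH\|_{L^2}\lesssim U'\|h\|_{L^2}^2.\qedhere
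\]
\end{proof}

\begin{lemma}\label{lem:schur}
For $1\le r\le\infty$ and $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{schur}
\|\cG[g_1,g_2,g_3]\|_{L^r}\le\|g_i\|_{L^r}\,[g_j,g_k].
\end{equation}
If $i\ne1$, only the $\cR_-$ terms of the bracket are needed. Moreover, if a weight satisfies $w(v)\le C_w(w(v_2)+w(v_3))$ on all rectangles, with $C_w\ge1$, then
\begin{equation}\label{weighted}
\|w\,\cT[g_1,g_2,g_3]\|_{L^r}\lesssim C_w\sum_i\|wg_i\|_{L^r}\prod_{j\ne i}\|g_j\|_B .
\end{equation}
\end{lemma}

\begin{proof}
For $r=\infty$, \eqref{schur} is immediate. For $r=1$, relabel the rectangle so that $v_i$ becomes the base vertex. In both cases $\cR_+$ occurs only if $v_j$ and $v_k$ are opposite, that is, if $i=1$. Interpolation gives the other values of $r$. Estimate \eqref{weighted} follows from \eqref{schur} and Lemma \ref{lem:freq}.
\end{proof}

For fixed $(t,x)$ the points $x-tv$ and $x-tv_i$ also form a rectangle. So \eqref{weighted} applies to $\jb v^N$, to $\jb{x-tv}^N$, and to their truncations $\min(w,k)$, with $C_w$ depending only on $N\ge0$.

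\subsection{The gain operator}
For $\kappa\in2^{\mathbb Z}$, let $\cG^\kappa$ be the part of $\cG$ in which $\kappa\le|\zeta|<2\kappa$ and $|\zeta|\le|\xi|$.

\begin{lemma}\label{lem:gain}
If one of $g_1,g_2,g_3$ is supported in a ball of radius $U$, then
\[
\cG^\kappa[g_1,g_2,g_3](v)\lesssim\frac{U^{1/2}}{\kappa}\|g_1\|_{L^2}\|g_2\|_{L^2}\Big(\int_{|\zeta|<2\kappa}g_3(v+\zeta)^2d\zeta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Translate so that $v=0$, and assume that $g_3$ is supported in $\{|u|<2\kappa\}$ and $g_1$ in $\{|u|\ge\kappa\}$. We may assume $U\le\kappa/10$, since otherwise we can split $g_3$ into $O(1)$ pieces supported in balls of radius $\kappa/10$.

Write $\xi=r\omega$ and $\zeta=r'\,n\times\omega$, with $n\in\Sp$ and $\omega\in\Sp\cap n^\perp$. Then $d\mu=c\,rr'\,dr\,dr'\,d\omega\,dn$. Put
\[
\Phi_j(\omega)=\int_0^\infty g_j(r\omega)^2r^2dr,\qquad F_j(n)=\int_{\Sp\cap n^\perp}\Phi_j(\omega)\,d\omega .
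\]
Thus $\int_{\Sp}\Phi_j=\|g_j\|_{L^2}^2$ and $\int_{n^\perp}g_1^2\le\kappa^{-1}F_1(n)$. For fixed $(n,\omega)$, the pair $(r,r')$ gives Cartesian coordinates of $\xi+\zeta$ in $n^\perp$. Cauchy--Schwarz in $(r,r')$ and then in $\omega$ yields
\begin{equation}\label{planes}
\cG[g_1,g_2,g_3](0)\lesssim\kappa^{-1/2}\int_{\Sp}(F_1F_2F_3)^{1/2}dn .
\end{equation}

Let $g_i$ be supported in the ball $B(u_0,U)$. Take $j=3$ if $i\ne3$ and $j=2$ if $i=3$, and let $k$ be the remaining index. In a rectangle that contributes to $\cG^\kappa$, the angle between $v_i$ and $v_j$ has sine at least $1/\sqrt2$. Also $\dist(v_i,\R v_k)\ge\kappa/\sqrt2$, because $0,v_i,v_k$ form a right triangle with legs at least $\kappa$.

Discard from the supports of $g_j$ and $g_k$ all points that occur in no such rectangle with $v_i\in B(u_0,U)$. This does not change $\cG^\kappa$. Afterwards $|\omega\times\omega'|\ge\frac12$ whenever $\Phi_i(\omega)\Phi_j(\omega')\ne0$, and $\dist(u_0,\R\omega)\ge\kappa/2$ whenever $\Phi_k(\omega)\ne0$. The first property gives
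\[
\int_{\Sp}F_iF_j\,dn=2\iint\frac{\Phi_i(\omega)\Phi_j(\omega')}{|\omega\times\omega'|}\,d\omega\,d\omega'\lesssim\|g_i\|_{L^2}^2\|g_j\|_{L^2}^2 .
\]
The function $F_i$ is supported in the band $\mathcal B=\{|n\cdot u_0|\le U\}$, and the second property gives
\[
\int_{\mathcal B}F_k\,dn=\int_{\Sp}\Phi_k(\omega)\,\mathrm{length}(\mathcal B\cap\omega^\perp)\,d\omega\lesssim\frac U\kappa\|g_k\|_{L^2}^2 .
\]
Cauchy--Schwarz in \eqref{planes} finishes the proof.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
For all functions $g_1,g_2,g_3$ of $(x,v)$ and all $\tau\in\R$,
\[
\|\cS(\tau)\cT[g_1,g_2,g_3]\|_Y\lesssim\sum_i\|\cS(\tau)g_i\|_Y\prod_{j\ne i}\|g_j\|_Y .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:freq}, $g_1\cR_\pm[g_2,g_3]\lesssim g_1\|g_2\|_Y\|g_3\|_Y$ pointwise, so only $\cG$ needs an argument. By symmetry we restrict it to $|\zeta|\le|\xi|$. By the definition of $Y$ we may assume that each $g_i$ is supported in one dyadic shell. Let $U\le U'\le U''$ be the radii of these shells in increasing order. The shorter side of a rectangle is at most the distance between any two vertices, so only $\kappa\le4U'$ contributes.

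Observe that
\[
g_3(x-\tau v,v+\zeta)=(\cS(\tau)g_3)(x+\tau\zeta,v+\zeta).
\]
Apply Lemma \ref{lem:gain} at the point $x-\tau v$, square, and integrate first in $v$ and then in $\zeta$. We obtain
\[
\|\cS(\tau)\cG^\kappa[g_1,g_2,g_3]\|_{L^\infty_xL^2_v}\lesssim(U\kappa)^{1/2}\|g_1\|_{L^\infty_xL^2_v}\|g_2\|_{L^\infty_xL^2_v}\|\cS(\tau)g_3\|_{L^\infty_xL^2_v}.
\]
Summing in $\kappa$ gives the factor $(UU')^{1/2}$. The output is supported in $|v|\le6U''$, so passing to the norm of $Y$ costs $C(U'')^{1/2}$.
\end{proof}

\begin{remark}
For functions independent of $x$, this says that $\cT$ maps $B^3$ to $B$. The homogeneous equation is therefore locally well-posed in the critical space $B$. This space contains the spaces $\jb v^{-s}L^r$, $r\ge2$, $s>2-3/r$, of \cite{GIT,ALr}.
\end{remark}

\section{Global dispersive solutions}\label{sec:global}

\subsection{Definition of a solution}
For an interval $I$ and non-negative functions $F_i(x,v)$, let
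\[
\cD_I[F_1,F_2,F_3]=\int_I\cS(-s)\cT[\cS(s)F_1,\cS(s)F_2,\cS(s)F_3]\,ds,\qquad\|F\|_{X(I)}=\|\cS(t)F\|_{L^2_t(I;Y)} .
\]
Proposition \ref{prop:main} with $\tau=t-s$ gives, for every $t\in\R$,
\begin{equation}\label{Dpoint}
\|\cS(t)\cD_I[F_1,F_2,F_3]\|_Y\lesssim\sum_i\|\cS(t)F_i\|_Y\prod_{j\ne i}\|F_j\|_{X(I)} .
\end{equation}
Taking the $L^2_t$ norm,
\begin{equation}\label{DX}
\|\cD_I[F_1,F_2,F_3]\|_X\lesssim\sum_i\|F_i\|_X\prod_{j\ne i}\|F_j\|_{X(I)} .
\end{equation}

\begin{definition}
A function $f$ is a solution of \eqref{KWE} on an interval if $\sup_{t\in I}|f^\sharp(t)|\in X$ for every compact subinterval $I$, and on almost every line
\begin{equation}\label{duhamel}
f^\sharp(t)=f^\sharp(s)+\int_s^t\cC[f]^\sharp(\tau)\,d\tau\qquad\text{for all }s,t .
\end{equation}
\end{definition}

The integral converges absolutely by \eqref{DX}. Applying $\cS(t)$ to \eqref{duhamel} gives Duhamel's formula.

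\subsection{Main result}

\begin{theorem}\label{thm:precise}
A solution of any size is determined by its initial datum, and is non-negative for $t\ge0$ if $f_0\ge0$. There is $\eps_0>0$ such that the following holds when $\|f_0\|_X\le\eps_0$.
\begin{enumerate}
\item[(i)] There is a global solution, and $\|f(t)\|_Y\le2\|\cS(t)f_0\|_Y$ for all $t$. Two such solutions satisfy $\|\sup_t|f^\sharp-g^\sharp|\|_X\le2\|f_0-g_0\|_X$.
\item[(ii)] There are $f_{\pm\infty}\in X$ with $\|f(t)-\cS(t)f_{\pm\infty}\|_X\to0$ as $t\to\pm\infty$. The maps $f_0\mapsto f_{\pm\infty}$ are bi-Lipschitz in $X$, and their ranges contain the ball of radius $\eps_0/2$.
\item[(iii)] Let $N\ge0$, $1\le r\le\infty$ and $\jb v^Nf_0\in L^r_{xv}$. Then
\[
\sup_t\|\jb v^Nf(t)\|_{L^r_{xv}}\le C_N\|\jb v^Nf_0\|_{L^r_{xv}},
\]
and the convergence in (ii) also holds in this norm. If $r=1$ and $N=0,1,2$, then mass, momentum and energy, respectively, are conserved.
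\end{enumerate}
\end{theorem}

For $M>2$ we have $\jb v^{-M}\in B$, so \eqref{weighted} and Gronwall's lemma also give uniqueness among functions with $\jb v^Mf$ bounded. By (iii), our solutions are therefore those of \cite{AL} when \eqref{ALclass} is small.

\subsection{Uniqueness and positivity}
Let $f,g$ be solutions on a compact interval with $|f^\sharp|,|g^\sharp|\le H\in X$. Let $I$ be a subinterval containing a time at which $f=g$, and put $\Delta=\sup_I|f^\sharp-g^\sharp|$. Then
\begin{equation}\label{Delta}
\Delta\le\cD_I[\Delta,H,H]+\cD_I[H,\Delta,H]+\cD_I[H,H,\Delta].
\end{equation}
By \eqref{DX}, $\|\Delta\|_X\lesssim\|H\|_X\|H\|_{X(I)}\|\Delta\|_X$. So $\Delta=0$ if $I$ is short enough, and finitely many steps give uniqueness.

Let $f_-$ be the negative part of $f$. Along almost every line, its derivative is at most
\[
|\cR[f]|f_-+\cG[f_-,|f|,|f|]+\cG[|f|,f_-,|f|]+\cG[|f|,|f|,f_-].
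\]
If $f\ge0$ at the left endpoint of $I$, then $\Delta=\sup_If_-^\sharp$ satisfies \eqref{Delta}, and so it vanishes.

\subsection{Global existence and scattering}
Let $F_{(0)}=0$ and $F_{(k+1)}=|f_0|+\cD_\R[F_{(k)},F_{(k)},F_{(k)}]$. If $\eps_0$ is small, \eqref{Dpoint} and induction give $\|\cS(t)F_{(k)}\|_Y\le2\|\cS(t)f_0\|_Y$ for all $t$, and hence $\|F_{(k)}\|_X\le2\|f_0\|_X$. The sequence increases to a function $F$ with the same bounds.

The Picard iterates
\[
f_{(0)}=0,\qquad f_{(k+1)}^\sharp(t)=f_0+\int_0^t\cC[f_{(k)}]^\sharp\,ds
\]
satisfy $|f_{(k)}^\sharp|\le F$. By \eqref{DX}, $\|\sup_t|f_{(k+1)}^\sharp-f_{(k)}^\sharp|\|_X\le2^{-k}\eps_0$. They therefore converge uniformly on almost every line to a global solution with $|f^\sharp|\le F$.

The limits $f_{\pm\infty}=f^\sharp(\pm\infty)$ exist almost everywhere. By \eqref{DX},
\[
\|f^\sharp(t)-f_{+\infty}\|_X\lesssim\|F\|_X\|F\|^2_{X([t,\infty))}\to0,
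\]
and similarly at $-\infty$. Note that $\cS(t)$ is an isometry of $X$. For two solutions and any $t_0\in[-\infty,\infty]$, the function $\Delta=\sup_t|f^\sharp-g^\sharp|$ satisfies
\[
\|\Delta\|_X\le\|f^\sharp(t_0)-g^\sharp(t_0)\|_X+C\eps_0^2\|\Delta\|_X .
\]
This gives all the Lipschitz bounds. Finally, the construction works equally well with $\int_{\pm\infty}^t$ in place of $\int_0^t$. Starting from a state of norm at most $\eps_0/2$, it produces a solution that scatters to this state and has $\|f(0)\|_X\le\eps_0$. This proves (i) and (ii).

\subsection{Propagation of moments and conservation laws}
By \eqref{weighted},
\[
\|\jb v^Nf_{(k+1)}(t)\|_{L^r_{xv}}\le\|\jb v^Nf_0\|_{L^r_{xv}}+C_N\Big|\int_0^t\|\cS(s)F\|_Y^2\|\jb v^Nf_{(k)}(s)\|_{L^r_{xv}}ds\Big| .
\]
By induction the left side is at most $\|\jb v^Nf_0\|_{L^r_{xv}}\exp\big(C_N|\int_0^t\|\cS(s)F\|_Y^2ds|\big)$. Fatou's lemma gives the bound in (iii).

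By \eqref{weighted} again, each of the four terms of $\jb v^N\cC[f]$ lies in $L^1_tL^r_{xv}$. This gives scattering in the weighted norm. For $r=1$ it justifies relabeling the vertices in each term, so that for $\phi=1,v,|v|^2$ and the corresponding $N$,
\[
\iint\phi\,\cC[f]\,dv\,dx=\iiint\big(\phi(v)+\phi(v_1)-\phi(v_2)-\phi(v_3)\big)f_1f_2f_3\,d\mu\,dv\,dx=0 .
\]
The proof of Theorem \ref{thm:precise} is complete.\qed

\subsection{Bounded solutions}
Let $w=\jb x^{-p}\jb v^{-q}$ with $p\ge\frac12+\theta$, $q\ge\frac32+\theta$ and $0<\theta<\frac12$. With constants depending on $\theta$,
\begin{equation}\label{wdecay}
\|\cS(t)w\|_Y\lesssim\sum_VV^2\jb V^{-\frac32-\theta}\jb{tV}^{-\frac12-\theta}\lesssim|t|^{-1/2}\min(|t|,|t|^{-1})^\theta .
\end{equation}
In particular $w\in X$.

\begin{lemma}\label{lem:bounded}
Let $f_0$ be bounded and compactly supported. Suppose that $f$ satisfies \eqref{duhamel} on $[0,T]$ with $f(0)=f_0$, and that $f$ and $\|f(t)\|_Y$ are bounded. Then $f$ is a solution, and for $w_N=\jb x^N+\jb v^N$,
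\begin{equation}\label{gronwall}
\|w_Nf^\sharp(t)\|_{L^\infty}\le\|w_Nf_0\|_{L^\infty}\exp\Big(C_N\int_0^t\|f(s)\|_Y^2\,ds\Big).
\end{equation}
Such a solution exists for a short time, and continues as long as $\int_0^t\|f\|_Y^2\,ds$ stays bounded.
\end{lemma}

\begin{proof}
Apply \eqref{weighted} and Gronwall's lemma with the weight $\min(w_N,k)$, and let $k\to\infty$. This gives \eqref{gronwall}, and then $\sup_t|f^\sharp|\in X$ by \eqref{wdecay}. By \eqref{weighted}, $\cT$ is bounded on $\jb v^{-3}L^\infty_{xv}$. A contraction argument in that space and \eqref{gronwall} give the last statement.
\end{proof}

\section{Finite time blow-up}\label{sec:blowup}

\subsection{Interaction of needles}
Fix an orthonormal basis $e^1,e^2,e^3$ and write $v^{(i)}=v\cdot e^i$. For $i=1,2$ and $\rho/\eta$ small, define
\[
\cN^i(\eta,\rho)=\{|v^{(i)}|\le\eta,\ |v\times e^i|\le\rho\},\qquad\cM^i(\eta,\rho)=\{v\in\tfrac12\cN^i(\eta,\rho):v^{(i)}\ge\eta/4\}.
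\]
Errors will be measured in the norm $\|k\|_Z=\|\jb v^2k\|_{L^3}$. For small $\varrho$, put
\[
b^i=\varrho^{-3/2}\one_{\cN^i(1,\varrho)},\qquad J=\{|v|\le\varrho^{1/4}\}.
\]

\begin{lemma}\label{lem:needle}
We have
\begin{equation}\label{pump}
\sup_v\cR_+[\one_{\cN^1(\eta,\rho)},\one_{\cN^2(\eta,\rho)}](v)\lesssim\eta\rho^3\lesssim\cR_+[\one_{\cM^1(\eta,\rho)},\one_{\cM^2(\eta,\rho)}](0).
\end{equation}
In particular $\cR_+[b^1,b^2]\lesssim1$. For $\{i,j\}=\{1,2\}$,
\begin{gather}
[b^i,b^i]\lesssim\varrho^{14/15},\qquad[b^i,k]\lesssim\varrho^{1/10}\|k\|_Z,\label{N1}\\
\cR_+[\one_{2J}b^i,b^j]\lesssim\varrho^{1/8},\qquad\one_{J^c}\cR_+[b^i,b^j]\lesssim\varrho^{1/2},\qquad\cR_-[b^i,b^j]\lesssim\varrho^{1/8}.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we take $\eta=1$ and $\rho=\varrho$. If $\xi\in\cM^1$ and $|\xi\times e^1|\le\varrho/100$, then $\xi^\perp\cap\cM^2$ has area $\gtrsim\varrho$. This gives the lower bound in \eqref{pump}.

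A plane normal to $\xi$ meets $\cN^2$ in a set of area $\lesssim\min(\varrho,\varrho^2|\xi|/|\xi^{(2)}|)$. Hence, for $g\ge0$ and $0<s<1$,
\begin{equation}\label{kernel}
\cR_\pm[g,\one_{\cN^2}](v)\lesssim\int g(v+\xi)\cK(\xi)\,d\xi,\qquad\cK(\xi)=\frac{\varrho^2}{|\xi^{(2)}|+\varrho|\xi|}\le\frac{\varrho^{2-s}}{|\xi^{(1)}|^s|\xi^{(2)}|^{1-s}} .
\end{equation}
The integral may be restricted to those $\xi$ for which the relevant plane meets $\cN^2$.

Taking $g=\one_{\cN^2}$ and $s=\frac1{30}$ gives $\varrho^{4-1/15}$, which is the first bound in \eqref{N1}. Taking $s=\frac12$ gives, for measurable $I\subset[-1,1]$,
\begin{equation}\label{short}
\cR_\pm[\one_{\cN^1}\one_{v^{(1)}\in I},\one_{\cN^2}]\lesssim\varrho^3|I|^{1/2}.
\end{equation}
This proves the upper bound in \eqref{pump} and the first bound in \eqref{N2}.

If $v_2\in\cN^1$ and $v_3\in\cN^2$, then $(v_2-v)\cdot(v_3-v)=0$ implies $|v|^2\le|v^{(1)}|+|v^{(2)}|+C\varrho$. For $v\notin J$ we may assume, by the symmetry of $\cR_+$, that $|v^{(2)}|\gtrsim\varrho^{1/2}$. Then $|\xi^{(2)}|\gtrsim\varrho^{1/2}$, so $\cK\lesssim\varrho^{3/2}$. Since $|\cN^1|\lesssim\varrho^2$, the second bound in \eqref{N2} follows.

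If $v_2\in\cN^1$ and $v_1\in\cN^2$, then $\xi\cdot(v_1-v_2)=0$ implies $|\xi^{(1)}v_2^{(1)}|\lesssim|\xi^{(2)}|+\varrho|\xi|$. So $\cK\lesssim\varrho^{3/2}$, unless $v_2^{(1)}$ is within $\varrho^{1/4}$ of $0$ or of $v^{(1)}$. Together with \eqref{short}, this gives the third bound in \eqref{N2}.

Finally let $k\ge0$. H\"older's inequality and \eqref{kernel} with $s=\frac25$ give $\cR_\pm[k,\one_{\cN^2}]\lesssim\varrho^{8/5}\|k\|_Z$. The remaining term of the bracket is
\[
\cR_-[\one_{\cN^2},k](v)=\int k(v_1)\cK'(v_1)\,dv_1,
\]
where $2|v_1-v|\cK'(v_1)$ is the area of the part of the sphere with diameter $[v,v_1]$ that lies in $\cN^2$. As $\cN^2$ lies in a slab of width $2\varrho$, we have $\cK'\lesssim\varrho$. The integrals of $\jb\cdot^{-3}$ over planes are bounded, so
\[
\int\cK'\jb{v_1}^{-3}dv_1\lesssim\int_{\cN^2}\frac{du}{|u-v|}\lesssim\varrho^2\log(1/\varrho).
\]
H\"older's inequality bounds the remaining term by $C\varrho^{1/3}(\varrho^2\log(1/\varrho))^{2/3}\|k\|_Z\lesssim\varrho^{8/5}\|k\|_Z$.
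\end{proof}

\begin{lemma}\label{lem:source}
We have $[k_1,k_2]\lesssim\|k_1\|_Z\|k_2\|_Z$ and
\begin{equation}\label{ZZZ}
\|\cG[k_1,k_2,k_3]\|_Z+\|\cG[k_1,k_2,k_3]\|_{L^\infty}\lesssim\|k_1\|_Z\|k_2\|_Z\|k_3\|_Z .
\end{equation}
Suppose that each of $g_1,g_2,g_3$ is either a needle $b^i$ or has $Z$ norm at most $1$, and that at least one is a needle. Then
\begin{equation}\label{source}
\|\cG[g_1,g_2,g_3]\|_Z+\varrho^{3/2}\|\cG[g_1,g_2,g_3]\|_{L^\infty}\lesssim\varrho^{1/10}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|k\|_B\lesssim\|k\|_Z$ and $\||k|^{3/2}\|_B\lesssim\|k\|_Z^{3/2}$. So the first two claims follow from Lemma \ref{lem:freq}, from \eqref{weighted}, and from H\"older's inequality in the form
\[
|\cG[k_1,k_2,k_3]|\le\prod_{i<j}\big[|k_i|^{3/2},|k_j|^{3/2}\big]^{1/3}.
\]

Note that $\|b^i\|_Z\simeq\varrho^{-5/6}$. With one needle, the $L^\infty$ bound in \eqref{source} follows from \eqref{ZZZ}. With two or three, we can put one needle in $L^\infty$ in \eqref{schur} so that the remaining bracket is one of those in \eqref{N1}.

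For the $Z$ bound, the relation $v=v_2+v_3-v_1$ moves the weight onto the factors that are not needles. With one needle we use \eqref{schur} and the bracket $[b^i,k]$. With three, two of them coincide, and we get $\varrho^{14/15-5/6}=\varrho^{1/10}$. With two, Lemma \ref{lem:schur}, \eqref{N1} and \eqref{N2} cover every case except the operator $k\mapsto\cG[k,b^1,b^2]$. Split it into the regions
\[
\{v\notin J\},\qquad\{v\in J,\ v_1\notin J\},\qquad\{v,v_1\in J\}.
\]
In the last one $v_2\in2J$. By \eqref{N2} and the symmetry $v\leftrightarrow v_1$, the norms of the three pieces on $(L^\infty,L^1)$ are bounded by constant multiples of $(\varrho^{1/2},1)$, $(1,\varrho^{1/2})$ and $(\varrho^{1/8},\varrho^{1/8})$. By interpolation, each has norm $\lesssim\varrho^{1/8}$ on $L^3$.
\end{proof}

\subsection{The approximate solution}
We work on the time interval $[-1,0]$, and the blow-up will occur at $t=0$. Set $\gamma=1/100$. We choose a large constant $K$, then $L$ large in terms of $K$, and last $A_1$ large. Implicit constants do not depend on these or on $n$. The notation $o(1)$ refers to $A_1\to\infty$, uniformly in $n$.

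Generation $n$ has a height $A_n$, a time scale $T_n$ and a basis $e_n^1,e_n^2,e_n^3=e_n^1\times e_n^2$. We start from $T_1=1$ and any basis. Given $A_n$ and $T_n$, define $T_{n+1},\eta_n,\rho_n$ by
\begin{equation}\label{param}
T_{n+1}=\frac{T_n}{K\log A_n},\qquad\eta_n=A_n^{-\gamma},\qquad L^{10}A_n^2\eta_n\rho_n^3=\frac{c_0}{T_{n+1}},
\end{equation}
where $c_0$ is a small absolute constant. Provided that $A_{k+1}\ge A_k^{2000}$ for $k<n$, we have
\[
T_{n+1}=A_n^{o(1)},\qquad\rho_n=A_n^{-(2-\gamma)/3+o(1)}.
\]
Let $\cN_n^i,\cM_n^i$ be the sets $\cN^i(\eta_n,\rho_n),\cM^i(\eta_n,\rho_n)$ in the $n$-th basis. We use the following sets of lines:
\begin{align*}
Q_n&=\{|x|,|v|\le\eta_n^{1/2}\},\\
E_n&=E_n^1\cup E_n^2,\qquad E_n^i=\{|x|\le L\eta_n,\ v\in L\cN_n^i\},\\
\Lambda_n(t)&=\{|x|,|v|\le A_n^{-1}\}\cup\bigcup_{i=1,2}\{x+tv=0,\ v\in\cN_n^i,\ v\cdot e_n^i\ge0\}.
\end{align*}
Under the same growth condition they are nested: $Q_{n+1}\subset\Lambda_n(t)\subset E_n\subset Q_n$.

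Choose $A_n$-Lipschitz functions $\chi_n^i,\psi_n^i:\R^6\to[0,1]$ as follows.
\begin{itemize}
\item $\chi_n^i=1$ on $E_n^i$, and $\chi_n^i$ is supported in $2E_n^i$.
\item $\psi_n^i=1$ on $\{|x|\le T_n\eta_n,\ v\in\cM_n^i\}$, and $\psi_n^i$ is supported in $\{|x|\le2T_n\eta_n,\ v\in\cN_n^i,\ v\cdot e_n^i\ge\eta_n/8\}$.
\end{itemize}

We now define amplification factors $W_n\ge1$ recursively. Let $W_1^\sharp=A_1^{\chi_0(x,v)}$. Here $\chi_0:\R^6\to[0,1]$ is $C/\rho_1$-Lipschitz, is supported in $E_1$, and equals $1$ on $\{|x|\le2\eta_1,\ v\in\cN_1^1\cup\cN_1^2\}$. Given $W_n$, put
\[
(\widetilde P_n^i)^\sharp=W_n^\sharp(\chi_n^i+L^5\psi_n^i),\qquad\widetilde R_n=2\cR_+[\widetilde P_n^1,\widetilde P_n^2],\qquad\sigma_n(t)=\widetilde R_n(t,0,0),
\]
and
\[
A_{n+1}=A_n\exp\int_{-1}^0\sigma_n\,dt,\qquad e_{n+1}^1=\frac{e_n^1+e_n^3}{\sqrt2},\qquad e_{n+1}^2=\frac{e_n^1-e_n^3}{\sqrt2}.
\]
This determines $\eta_{n+1}$ and $\rho_{n+1}$. The two segments that select generation $n+1$, and their thickness, are
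\[
H_n=\bigcup_{i=1,2}[-20T_n\eta_{n+1},0]\,e_{n+1}^i,\qquad\delta_n=20T_n\rho_{n+1}.
\]
The lines that pass near $H_n$ are marked by
\[
\phi_n(x,v)=\min\Big(1,\big(2-\delta_n^{-1}\dist(x+[-1,0]v,H_n)\big)_+\Big).
\]
Finally let
\[
(P_n^i)^\sharp=W_n^\sharp(\chi_n^i+L^5\psi_n^i\phi_n),\qquad R_n=2\cR_+[P_n^1,P_n^2],\qquad W_{n+1}^\sharp(t)=W_n^\sharp(t)\exp\int_{-1}^tR_n^\sharp\,ds .
\]
The functions $P_n^1,P_n^2$ are the needles of generation $n$, and $R_n$ is the growth rate they produce. Their height at time $t$ is governed by $A_na_n(t)$, where
\[
a_n(t)=\exp\Big(-\int_t^0\sum_{k<n}\sigma_k\,ds\Big)\le1 .
\]

\begin{proposition}\label{prop:ansatz}
The following hold for all $n\ge1$ and $t\in[-1,0]$.
\begin{enumerate}
\item[(i)] $e^{-|t|/T_n}\le a_n(t)\le e^{-c|t|/T_n}+T_n^2$.
\item[(ii)] $W_n^\sharp\le2A_na_n$ on $Q_n$, and $W_n^\sharp\le A_n^{\gamma/10}$ off $E_n$. On $\Lambda_n(t)$ we have $W_n^\sharp(t)\ge\frac12A_na_n(t)$. The function $\log W_n^\sharp(t)$ is $A_n$-Lipschitz.
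\item[(iii)] $0\le R_n\le\widetilde R_n\le a_n^2/(2T_{n+1})$, and $\sigma_n\ge c/T_{n+1}$ on $[-T_n,0]$. Moreover $A_n^{2000}\le A_{n+1}\le A_n^{CK}$.
\item[(iv)] $R_n^\sharp\le\sigma_n+A_n^{-1}$ on $Q_{n+1}$. On $\Lambda_{n+1}(t)$ we have $R_n^\sharp(s)\ge\sigma_n(s)-A_n^{-1}$ for $-1\le s\le t$.
\item[(v)] $R_n^\sharp=0$ off $Q_n$, and $\int_{-1}^0R_n^\sharp\,dt\le\frac\gamma{10}\log A_n$ off $E_{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$, (i) and (ii) hold by construction. Assume (i) and (ii) for $n$, and all five statements for smaller indices. We prove (iii)--(v) for $n$, and then (i) and (ii) for $n+1$.

\smallskip\noindent\emph{Proof of (iii).}
The cut-offs are supported in $Q_n$. By \eqref{pump} and (ii),
\begin{equation}\label{Rupper}
\widetilde R_n\lesssim(L^{10}+L^9)A_n^2a_n^2\eta_n\rho_n^3 .
\end{equation}
Here $L^{10}$ comes from the product of the two terms containing $\psi_n^i$. The other products contribute $L^5\cdot L^4$, since they are supported in needles dilated by $2L$. This gives the upper bound if $c_0$ is small.

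For $t\in[-T_n,0]$ and $v\in\cM_n^i$, the lower bounds in (i) and (ii) give $\widetilde P_n^i(t,0,v)\ge L^5A_n/(2e)$. So $\sigma_n(t)\ge c/T_{n+1}$ by \eqref{pump}. This fixes the constant $c$ in the proposition. Since $\int a_n\,dt\lesssim T_n$, we get $\int\sigma_n\,dt\simeq K\log A_n$. The bounds on $A_{n+1}$ follow for large $K$.

\smallskip\noindent\emph{Proof of (iv).}
The operator $\cR_+$ commutes with translations, and $|\cR_+[g,h]|\lesssim\|g\|_{L^\infty}\|h\|_{L^\infty}$ for functions supported in balls of bounded radius. By (ii), it follows that $\widetilde R_n$ is $A_n^4$-Lipschitz and $R_n$ is $A_n^4\delta_n^{-1}$-Lipschitz in $(x,v)$. On $Q_{n+1}$ we have $|x|,|v|\le A_n^{-10}$, and so $|\widetilde R_n^\sharp-\sigma_n|\le A_n^{-1}$ there.

It remains to see that $R_n^\sharp(s)=\widetilde R_n^\sharp(s)$ on $\Lambda_{n+1}(t)$ for $s\le t$. Let $y$ be the position at time $s$ of a line in that set. If $s\ge-20T_n$, then $\dist(y,H_n)\le\delta_n$, so $\phi_n=1$ on every line through $(s,y)$. For earlier times we use
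\begin{equation}\label{early}
|x+sv|\ge T_n\eta_n/2\qquad\text{if }\psi_n^i(x,v)\ne0\text{ and }s\le-20T_n .
\end{equation}
Since $|y|\le2A_n^{-10}$, this shows that $\psi_n^i=0$ on every line through $(s,y)$. In both cases $P_n^i(s,y,\cdot)=\widetilde P_n^i(s,y,\cdot)$.

\smallskip\noindent\emph{Proof of (v).}
If $R_n(t,y,v)\ne0$, then $|y|,|v|\lesssim L\eta_n$. This gives the first claim.

Suppose that the $L^{10}$ term of $R_n(t,y,\cdot)$ is not identically zero. Then for $i=1,2$ some line through $(t,y)$ has $\psi_n^i\phi_n\ne0$. So there are $s_i\in\R$, $z_i\in H_n$ and unit vectors $\omega_i=e_n^i+o(1)$ with $|y+s_i\omega_i-z_i|\le2\delta_n$. The set $H_n$ lies in the graph $\{-|r|e_n^1+re_n^3:r\in\R\}$, so $|z_1-z_2|\le\sqrt2\,|(z_1-z_2)\cdot e_n^3|$. Therefore
\[
|s_1|+|s_2|\lesssim|s_1\omega_1-s_2\omega_2|\lesssim|(s_1\omega_1-s_2\omega_2)\cdot e_n^3|+\delta_n\le o(1)(|s_1|+|s_2|)+\delta_n .
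\]
We conclude that $\dist(y,H_n)\le C\delta_n$. At all other points, the proof of \eqref{Rupper} gives $R_n\lesssim a_n^2/(LT_{n+1})$.

Consider a line that spends a time at least $T_n/\sqrt L$ within distance $C\delta_n$ of $H_n$. It is close to one and the same segment at two times that differ by $\gtrsim T_n/\sqrt L$. Hence $v\in C\sqrt L\,\cN_{n+1}^i$ for some $i$, and $|x|\le C\sqrt L\,\eta_{n+1}$. For large $L$ the line belongs to $E_{n+1}$. Off $E_{n+1}$ we thus have
\[
\int_{-1}^0R_n^\sharp\,dt\lesssim(L^{-1/2}+L^{-1})\frac{T_n}{T_{n+1}}\lesssim\frac K{\sqrt L}\log A_n ,
\]
and (v) follows if $L$ is large.

\smallskip\noindent\emph{Proof of (i) and (ii) for $n+1$.}
By (iii), $\sum_{k\le n}\sigma_k\le1/T_{n+1}$ and
\[
a_{n+1}(t)\le e^{-c\min(|t|,T_n)/T_{n+1}}\le e^{-c|t|/T_{n+1}}+A_n^{-cK}.
\]
Since $A_n^{-cK}\le T_{n+1}^2$, this gives (i). The bounds on $Q_{n+1}$ and $\Lambda_{n+1}(t)$ follow by summing (iv) over $k\le n$, because the sets are nested, $W_1^\sharp=A_1$ on $Q_2$, and $\sum_{k\le n}A_k^{-1}\le\log2$. Off $E_{n+1}$, (ii) and (v) give $W_{n+1}^\sharp\le2A_n^{1+\gamma/10}\le A_{n+1}^{\gamma/10}$. Finally, the Lipschitz constant of $\log W_{n+1}^\sharp$ is at most $A_n+CA_n^4\delta_n^{-1}\le A_{n+1}$.
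\end{proof}

Let $D\ge2$ be an absolute constant, to be fixed below. By \eqref{param} and (iii), consecutive terms of the following series have ratio at most $CD/\log A_1$. Hence
\begin{equation}\label{series}
\sum_{n\ge1}D^n\frac{T_n^2}{T_{n+1}}\le2DK\log A_1 .
\end{equation}
Put $W=\lim W_n$. By (v), $W^\sharp=W_{n+1}^\sharp$ off $Q_{n+1}$. By (i), (iii) and \eqref{series}, $W$ is bounded on $[-1,t]\times\R^6$ for each $t<0$. Along lines, the approximate solution is $W^\sharp g$, where
\[
g=\one_{Q_1}+L^5\sum_{n\ge1}(\psi_n^1+\psi_n^2)\phi_n .
\]
The functions $\psi_n^1,\psi_n^2$ have disjoint supports in $E_n\setminus Q_{n+1}$, so $\one_{Q_1}\le g\le(1+L^5)\one_{Q_1}$.

\subsection{The exact solution}
We look for a solution of the form
\begin{equation}\label{form}
f^\sharp=m^\sharp W^\sharp g+h^\sharp,\qquad m^\sharp(t)=\exp\Big(-\int_t^0r^\sharp\,ds\Big).
\end{equation}
The unknown $r$ corrects the growth rate, and the unknown $h$ accounts for $\cG[f]$. Put $\eps=(\log A_1)^{-2}$ and
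\[
\Theta=1+\sum_{n\ge1}D^n|t|\frac{R_n}{a_n},\qquad\|h\|_{\mathcal Z}=\big\|\|h\|_{L^\infty_{t,x}}\big\|_Z,\qquad\|(r,h)\|=\max\big(\|r/\Theta\|_{L^\infty},\|h\|_{\mathcal Z}\big).
\]
Let $(r,h)$ be complex valued with $\|(r,h)\|\le\eps$, and define $f$ by \eqref{form}. By (i), (iii) and \eqref{series},
\[
\eps\int_{-1}^0\Theta^\sharp dt\le\frac1{10}
\]
on every line, so $|m|^{\pm1}\le e^{1/10}$. We now construct a new pair $(\widehat r,\widehat h)$.

\subsubsection*{Step 1: decomposition of $f$}
Let $u_n^1$ and $u_n^2$ be the parts of $f-h$ carried by the lines in $E_n^1\setminus Q_{n+1}$ and in $E_n^2\setminus E_n^1$. Let $f_{\le0}$ be the sum of $h$ and the part of $f-h$ carried by $\bigcup_n(Q_n\setminus E_n)$. Set $f_{\le n}=f_{\le n-1}+u_n^1+u_n^2$. For $t<0$ we have $f_{\le n}(t,x)\to f(t,x)$ in $Z$, because $W(t)$ is bounded.

On $Q_n\setminus E_n$ we have $g=1$, $W^\sharp\le A_n^{\gamma/5}$ and $|v|\le A_n^{-\gamma/2}$. Therefore
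\begin{equation}\label{f0}
\|f_{\le0}\|_{\mathcal Z}\le\eps+C\sum_nA_n^{\gamma/5-\gamma/2}\le2\eps .
\end{equation}
Let $b_n^i$ and $J_n$ be $b^i$ and $J$ in the $n$-th basis, with $\varrho=\varrho_n=2L\rho_n$. Then
\[
\varrho_n^{-3/2}=A_n^{1-\gamma/2+o(1)},\qquad\varrho_n^{1/10}\le A_n^{-6\gamma}.
\]
By (ii) and (v), for $n\ge1$,
\begin{equation}\label{un}
|u_n^i|+P_n^i\le A_n^\gamma a_nb_n^i,\qquad\|f_{\le n-1}\|_{\mathcal Z}\le1+\sum_{k<n}A_k^2\le A_n^\gamma .
\end{equation}

\subsubsection*{Step 2: the source}
Let $G_0=\cG[f_{\le0}]$ and $G_n=\cG[f_{\le n}]-\cG[f_{\le n-1}]$, so that $\cG[f]=\sum_{n\ge0}G_n$. Set $A_0=a_0=1$. For $n\ge1$, each term of $G_n$ contains a factor $u_n^i$. By Lemma \ref{lem:source}, \eqref{f0} and \eqref{un}, we have $|G_n|\le a_n(t)\Gamma_n(v)$, where
\begin{equation}\label{Gamma}
\|\Gamma_n\|_Z+A_n^{-1}\|\Gamma_n\|_{L^\infty}\lesssim\begin{cases}\eps^3,&n=0,\\ A_n^{-3\gamma},&n\ge1.\end{cases}
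\end{equation}
Define $\widehat h=\sum_{n\ge0}h_n$ by
\[
h_n^\sharp(t)=\int_{t_n}^t\frac{(mW)^\sharp(t)}{(mW)^\sharp(s)}G_n^\sharp(s)\,ds,\qquad t_n=\begin{cases}0&\text{on }Q_{n+1},\\-1&\text{off }Q_{n+1}.\end{cases}
\]
Thus we integrate backward in time on the lines where $G_n$ could be strongly amplified.

On $Q_{n+1}$ we have $s\ge t$, so $W^\sharp(t)/W^\sharp(s)\le1$. Off $Q_{n+1}$ we have $s\le t$, and
\[
\frac{W^\sharp(t)}{W^\sharp(s)}\le\frac{A_n^\gamma}{a_n(s)} .
\]
Indeed, for $n=0$ we have $W^\sharp=1$ there. For $n\ge1$, the factor coming from $R_n$ is at most $A_n^{\gamma/10}$ by (v). The ratio $W_n^\sharp(t)/W_n^\sharp(s)$ is at most $2/a_n(s)$ on $Q_n$ by (iv), and at most $A_n^{\gamma/10}$ elsewhere by (ii). In all cases $|h_n|\lesssim A_n^\gamma\Gamma_n$, and so
\[
\|\widehat h\|_{\mathcal Z}\le C\eps^3+C\sum_{n\ge1}A_n^{-2\gamma}\le\eps/3 .
\]
On $Q_{n+1}$ we also have $W^\sharp\ge\frac12A_na_n$. The $L^\infty$ bound in \eqref{Gamma} then gives
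\begin{equation}\label{datum}
\bigg|\frac{\widehat h^\sharp(-1)}{(mW)^\sharp(-1)}\bigg|\le C\sum_{n\ge0}A_n^{-1}\|\Gamma_n\|_{L^\infty}\one_{Q_{n+1}}\le\frac12\one_{Q_1}.
\end{equation}

\subsubsection*{Step 3: the growth rate}
Define
\[
\widehat r=\cR[f]-\sum_{n\ge1}R_n=\cR[f_{\le0}]+\sum_{n\ge1}r_n,\qquad r_n=\cR[f_{\le n}]-\cR[f_{\le n-1}]-R_n .
\]
The first term is $O(\eps^2)$. Write $k_>=k\one_{v\notin J_n}$. By Lemma \ref{lem:needle} and \eqref{un},
\begin{equation}\label{rn}
r_n=2\cR_+[(u_n^1)_>,(u_n^2)_>]-2\cR_+[(P_n^1)_>,(P_n^2)_>]+O(A_n^{-4\gamma}).
\end{equation}

Consider a line with $v\notin J_n$. On it $R_k^\sharp=0$ for $k>n$, and $R_n^\sharp\lesssim A_n^{-4\gamma}a_n^2$ by \eqref{N2} and \eqref{un}. If the line lies in $E_n^i$, then $u_n^i=(1+O(A_n^{-4\gamma}))mP_n^i$ along it. If it lies in $2E_n^i\setminus E_n^i$, then it is outside $E_n$, so $u_n^i=0$ and $P_n^i\le A_n^{\gamma/10}$ along it. Hence
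\begin{equation}\label{compare}
|(u_n^i-mP_n^i)_>|\lesssim A_n^{-3\gamma}b_n^i .
\end{equation}
On the same line $D^nR_n^\sharp/a_n\le1$. For $k<n$, (i) and (iii) give
\[
\int_t^0\frac{R_k^\sharp}{a_k}\,ds\lesssim\frac{\min(|t|,T_k)}{T_{k+1}}\lesssim\int_t^0\sigma_k\,ds\le\frac1{a_n(t)} .
\]
Summing over $k$, we find that for $v\notin J_n$
\begin{equation}\label{mbound}
|m^\sharp(t)-1|\le2\eps\int_t^0\Theta^\sharp ds\lesssim\eps D^{n-1}\frac{|t|}{a_n(t)},
\end{equation}
with a constant independent of $D$. Insert \eqref{compare} and \eqref{mbound} into \eqref{rn}, and use $\cR_+[b_n^1,b_n^2]\lesssim1$. The result is
\[
|r_n|\lesssim A_n^{-2\gamma}+\eps D^{n-1}|t|\frac{R_n}{a_n}.
\]
Consequently, if $D$ is fixed large enough and then $A_1$ is large,
\[
|\widehat r|\le C\eps^2+C\sum_{n\ge1}A_n^{-2\gamma}+\frac{C\eps}D\Theta\le\frac\eps3\Theta .
\]

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
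The map $(r,h)\mapsto(\widehat r,\widehat h)$ sends the complex ball of radius $\eps$ into the ball of radius $\eps/3$. On any complex disc in the first ball, its values at almost every $(t,x,v)$ are holomorphic in the parameter, by dominated convergence. Cauchy's formula on discs of radius $2\eps/3$ shows that the map is $\frac12$-Lipschitz on the ball of radius $\eps/3$. It preserves real pairs, so it has a real fixed point.

For this pair, on almost every line,
\[
\partial_tf^\sharp=\Big(r+\sum_{n\ge1}R_n\Big)^\sharp f^\sharp+\sum_{n\ge0}G_n^\sharp=\cC[f]^\sharp .
\]
By \eqref{datum},
\[
\tfrac12\one_{Q_1}\le\frac{f^\sharp(-1)}{(mW)^\sharp(-1)}\le(L^5+2)\one_{Q_1}.
\]
So $f(-1)$ is non-negative, bounded and compactly supported.

On $[-1,t]$ with $t<0$, the function $f$ has finite $\mathcal Z$ norm. Thus $\|f\|_Y$ is bounded there, and so are $\cR[f]$ and $\cG[f]$ by Lemma \ref{lem:source}. It follows that $f$ is bounded on $[-1,t]$. By Lemma \ref{lem:bounded} it is a rapidly decreasing solution, and by Theorem \ref{thm:precise} it is non-negative.

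Since $\cG[f]\ge0$, the quotient $f^\sharp/(mW)^\sharp$ is non-decreasing in time. Therefore $f^\sharp(t)\ge A_na_n(t)/8$ on $Q_{n+1}$. As $a_n(t)\to1$ when $t\to0$, we get $\liminf_{t\to0}\|f(t)\|_{L^\infty}\ge A_n/8$ for every $n$. By \eqref{gronwall}, $\int_{-1}^0\|f\|_Y^2\,dt=\infty$. A translation in time completes the proof.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. Constants may depend on $\alpha,\beta,p,q$.

\subsection{Global existence}
If $\alpha>\frac12$, then $\|g\|_Y\lesssim\|\jb v^\alpha g\|_{L^\infty_xL^2_v}$. Hence $\|f_0\|_X\lesssim\|f_0\|_{\alpha,\beta}$ when also $\beta>\frac12$.

Let $p>\frac12$ and $q>\frac32$. Then $w\in X$ by \eqref{wdecay}. It remains to prove $\cD_\R[w,w,w]\lesssim w$, for then the majorants of Section \ref{sec:global} satisfy $F_{(k)}\le2\eps w$. The terms containing $\cR_\pm$ are $\lesssim\|w\|_X^2\,w$ by Lemma \ref{lem:freq}.

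For $\cG$, fix a line $(x,v)$ and a time $s\ne0$. Put $y=x+sv$ and $x_i=y-sv_i$. Since $|x|^2\le|x_2|^2+|x_3|^2$ and $|v|^2\le|v_2|^2+|v_3|^2$,
\[
w(x_2,v_2)\,w(x_3,v_3)\lesssim w(x,v)\sum_{i,j\in\{2,3\}}\jb{x_i}^{-p}\jb{v_j}^{-q}.
\]
Choose $l>2$ with $l/4\le p$ and $3l/4\le q$. Young's inequality gives
\[
\jb{x_i}^{-p}\jb{v_j}^{-q}\le|s|^{3/2}\jb{y-sv_i}^{-l}+|s|^{-1/2}\jb{v_j}^{-l}.
\]
Each term on the right depends on one velocity, and is a translate of a function with $B$ norm $\lesssim|s|^{-1/2}$. By Lemma \ref{lem:freq} and \eqref{wdecay}, the contribution of $\cG$ is at most
\[
Cw\int_\R|s|^{-1/2}\|\cS(s)w\|_Y\,ds\lesssim w .
\]

\subsection{Blow-up of small data}
Let $f_0$ be the datum of Theorem \ref{thm:blowup}, on which constants may now depend. For $\lambda,\nu\le1$ put $f_0^{\lambda,\nu}=\lambda^{1/2}\nu^{3/2}f_0(\lambda x,\nu v)$. By \eqref{scaling}, the solution with this datum blows up. Since $f_0$ is bounded and compactly supported, $\|\cS(t)f_0\|_{L^\infty_xL^2_v}\lesssim\jb t^{-3/2}$, and so
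\[
f_0^{\lambda,\nu}\lesssim\lambda^{\frac12-p}\nu^{\frac32-q}w,\qquad\|f_0^{\lambda,\nu}\|_{\alpha,\beta}\lesssim\lambda^{1/2}\nu^{-\alpha}\sup_t\jb t^\beta\jb{\lambda t/\nu}^{-3/2}.
\]
If $p<\frac12$ or $\beta<\frac12$, take $\nu=1$ and $\lambda\to0$. If $q<\frac32$, take $\lambda=1$ and $\nu\to0$. If $\alpha<\frac12$, take $\lambda=\nu\to0$. This completes the proof of (a) and (b).

\subsection{The endpoints}
Lemma \ref{lem:needle}, applied with a fixed small $\varrho$, provides a non-negative $\Psi\in C_c(\R^3\setminus\{0\})$ with $\cR[\Psi](0)>0$: take $\Psi$ between the indicator functions of $\cM^1\cup\cM^2$ and $\cN^1\cup\cN^2$. For large $T$, let $\chi:\R\to[0,1]$ be continuous, supported in $[1,T]$, and equal to $1$ on $[2,T/2]$. With $s=|x|/|v|$, define
\[
P(x,v)=\kappa\,\chi(s)s^{-1/2}\Psi(v)\quad\text{if }p\le\tfrac12,\qquad P(x,v)=\kappa\,\chi(1/s)s^{3/2}\Psi(sv)\quad\text{otherwise}.
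\]
In the second case $q\le\frac32$. In both cases $P$ is continuous and compactly supported, and $P\lesssim\kappa w$ uniformly in $T$. Since $\cS(t)P(0,v)=P(-tv,v)$ and $\mu$ is homogeneous of degree $4$,
\begin{equation}\label{log}
\int_0^T\cR[\cS(t)P](0,0)\,dt\gtrsim\kappa^2\log T .
\end{equation}
Let $\kappa$ be a small multiple of $\eps$, and consider the datum
\[
f_0=P\,\one_{|x\times v|\le\delta|v|}+\kappa\,\one_{|x|,|v|\le\delta^2}\le\eps w .
\]
We let $\delta\to0$, with constants depending on $T$ and $\kappa$. Let $f$ be the solution from Lemma \ref{lem:bounded}, and put
\[
d(t)=\Big\|\sup_{0\le s\le t,\ x}|f^\sharp(s)-f_0|\Big\|_B .
\]
The directions $\omega$ with $|y\times\omega|\le\delta$ have measure $\lesssim\delta^2/|y|^2$, so
\[
\|f(t,y,\cdot)\|_B\lesssim\min(1,\delta/|y|)+\delta^4+d(t).
\]
As long as $t\le T$ and $d(t)\le1$, we have $\|f\|_Y\lesssim1$. Then $|f|\lesssim\jb v^{-3}$ by \eqref{gronwall}, and $|\cC[f](t,y,v)|\lesssim\jb v^{-3}\|f(t,y,\cdot)\|_B^2$ by \eqref{weighted}. Integrating along lines gives
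\[
|f^\sharp(t)-f_0|\lesssim\jb v^{-3}\big(\delta/|v|+\delta+d(t)^2\big),\qquad\text{so that}\qquad d(t)\lesssim\delta+d(t)^2 .
\]
By continuity, for small $\delta$ the solution exists on $[0,T]$ and $d(T)\lesssim\delta$.

A line with $|x|,|v|\le\delta^2$ stays in $\{|y|\le\delta\}$ during $[0,T]$. There, $f(t,y,\cdot)-\cS(t)P(y,\cdot)$ is $O(\delta)$ in $B$. By Lemma \ref{lem:freq} and the uniform continuity of $P$, on these lines $\cR[f]^\sharp(t)\to\cR[\cS(t)P](0,0)$ uniformly as $\delta\to0$. Since $f\ge0$, we have $\partial_tf^\sharp\ge\cR[f]^\sharp f^\sharp$. For small $\delta$, \eqref{log} therefore gives
\[
\|f(T)\|_{L^\infty}\ge\tfrac12\kappa\,T^{c\kappa^2},
\]
with $c>0$ independent of $T$. Letting $T\to\infty$ proves (c).\qed

\end{document}
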